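# Order of the non-analyticity in the distribution of conductances: Anderson wires and higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine singularities of the conductance distribution $P(g)$ without a saddle point approximation. In a long $N$-channel Anderson wire, at any disorder strength, a potential with tail index $\alpha$ makes $P$ singular at each integer $g=1,\dots,N$. At $g=1$ the order of the singularity tends to $\alpha(N-1)/2$ as the length grows. For box or Gaussian disorder, any prescribed number of derivatives is continuous on $g<N$ in a long enough wire. For a conductor of any dimension contacted through a chaotic grain, $P$ is analytic between the integers and singular at each positive integer of its support. This persists in the infinite volume limit, so in that geometry the singularity at $g=1$ cannot disappear at an Anderson transition.

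---

The dimensionless conductance $g=\sum_iT_i$ has a nearly Gaussian distribution in a good metal and a nearly log-normal one in a strong insulator. Outside the metallic regime, $P(g)$ also drops sharply near $g=1$ [1,2]. Muttalib, Wölfle, García-Martín and Gopar [3] studied this drop in the unitary DMPK model of an insulating wire. Within a saddle point approximation they found a jump of $P'(g)$ slightly above $g=1$. They asked whether such a singularity exists in higher dimensions, and whether its disappearance could mark the Anderson transition. The exact multichannel results on such singularities known to us concern single chaotic cavities, whose eigenvalue density is explicit [4,5].

Here we treat the microscopic Anderson Hamiltonian, and then conductors of arbitrary dimension. In both cases the behavior near an integer $k\ge1$ has the form

$$
P(k+\delta)=P_k(\delta)+(-1)^{\kappa}S_k(\delta),\qquad \kappa=k+\tfrac12\beta k(k-1),\tag{1}
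$$

where $\beta$ is the Dyson index, $P_k$ is regular at $0$, and $S_k(\delta)=0$ for $\delta<0$. Constants $c,C>0$ never depend on $\delta$.

The wire has layers of $N\ge2$ sites and obeys

$$
\psi_{l+1}+\psi_{l-1}+(A+W_l)\psi_l=E\psi_l .\tag{2}
$$

The Hermitian matrix $A$ describes hopping on a connected cross section. Either $A$ is real ($\beta=1$), or the product of hoppings around some simple cycle is not real ($\beta=2$). We assume $\|E-A\|<2$, so that all channels propagate. The usual hard-wall strip near the band center is an example.

The diagonal matrices $W_l$ vanish in the leads. For $1\le l\le L$ their entries are independent, with a density $p(W)$ that is smooth, with bounded derivatives of all orders, apart from finitely many jump points.

**Theorem 1.** *Fix an integer $m\ge 1$ and $0<\varepsilon<1$. There is $L_0$ such that the following holds for all $L\ge L_0$.*

*(a) If all moments of $p$ are finite, then $P$ is $C^m$ on $g<N$.*

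*(b) If $c\le(1+|W|)^{1+\alpha}p(W)\le C$ with $\alpha>0$, then $P$ is $C^m$ off the integers. For $k=1,\dots,N$, eq. (1) holds with $P_k\in C^m$ and, for small $\delta>0$,*

$$
c\,\delta^{\nu_k}\le S_k(\delta)\le C\,\delta^{\nu_k-\varepsilon},\qquad \nu_k=\kappa-1+\tfrac12\alpha(N-k).\tag{3}
$$

Taking $m\ge\nu_k$ shows that $P$ is not analytic at $k$, since a $C^m$ function vanishing for $\delta<0$ is $o(\delta^m)$. The exponent does not depend on the disorder strength. For Cauchy disorder $\nu_1=(N-1)/2$, so for $N=3$ the derivative $P'$ fails to be continuous exactly at $g=1$. By part (a), long wires with box or Gaussian disorder have no kink at or near $g=1$, although the drop may be steep.

For higher dimensions, let an $N$-channel lead enter a grain whose scattering matrix belongs to the circular ensemble with $\beta=1,2$ or $4$. A further $M$ channels connect the grain to an *arbitrary* environment containing the drain. The environment enters only through its $M\times M$ reflection matrix $\rho$, a random contraction of the same symmetry class that is independent of the grain. It may be an Anderson sample of any shape. It may also be the rest of a $d$-dimensional lattice of grains, in which case the contact is simply one of the lattice sites.

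The conductance is $g=\mathrm{Tr}(1-r^\dagger r)$, where $r$ is the reflection matrix seen from the lead. Let $M'$ be the rank of $1-\rho^\dagger\rho$, and let $n_*$ be the largest value of $\min(N,M')$ that has positive probability. With the $T_i$ in decreasing order, put

$$
U=\sum_{i\le k}(1-T_i),\qquad V=\sum_{i>k}T_i,\qquad 
\mu_k(I)=\lim_{t\to0}\kappa\,t^{-\kappa}\,\mathrm{Prob}(U\le t,\ V\in I).
$$

Thus $\mu_k$ describes the conductance of the remaining channels when $k$ channels are perfectly open.

**Theorem 2.** *For every law of $\rho$, the law of $g$ consists of a possible atom at $0$ and a density $P$ that is real analytic off the integers. For $k=1,\dots,n_*$, eq. (1) holds with $P_k$ analytic and, for small $\delta>0$,*

$$
S_k(\delta)=[1+O(\delta)]\int_{[0,\delta)}(\delta-V)^{\kappa-1}\mu_k(dV)\ \ge\ c\,\delta^{\,\kappa-1+\beta(N-k)(M-k)/2}.\tag{4}
$$

*The same holds for every weak limit of such conductance laws at fixed $N$ and $M$, with $\rho$ replaced by a limiting reflection matrix.*

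So every infinite volume limit, whether metallic, critical or insulating, either has $g=0$ almost surely or has a singularity of finite order at $g=1$.

We now give the derivations. Suppose that $n$ eigenvalues are non-zero and have the symmetric density $J(T)F(T)$, with $J(T)=\prod_{i<j}|T_i-T_j|^\beta$. As in [4], singularities come from the corners of the cube $(0,1)^n$.

Near a corner with $g=k$, write $k$ eigenvalues as $1-u_i$ and the others as $v_j$. Then $g=k+V-U$. Set $u=U\omega$, with $\omega$ in the unit simplex. Since $J(u)\,du=U^{\kappa-1}dU\,J(\omega)\,d\omega$, the pair $(U,v)$ has density $U^{\kappa-1}H(U,v)$, where

$$
H(U,v)=\binom nk J(v)\int d\omega\,J(\omega)\prod_{i,j}(1-U\omega_i-v_j)^\beta\,F(1-U\omega,v).\tag{5}
$$

The measure $\mu_k$ is the image of $H(0,v)\,dv$ under $v\mapsto V$. For $k=n$ there are no variables $v$, and $V=0$.

Fix $0<b\le1/(300n)$ and a smooth cutoff $0\le\chi\le1$ that equals $1$ on $[0,1]$ and $0$ beyond $2$. The weight $\chi(V/b)\chi(U/3b)$ isolates the corners. For $|\delta|<b$ their contribution to $P(k+\delta)$ is

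$$
\int_{V>\delta} dv\,\chi(V/b)\,(V-\delta)^{\kappa-1}H(V-\delta,v).\tag{6}
$$

Suppose $H$ is continued to $U<0$. Because $\kappa$ is an integer, dropping the restriction $V>\delta$ gives a function that is as regular in $\delta$ as $H$ is in $U$, given integrable bounds. The difference is $(-1)^\kappa S_k$, with

$$
S_k(\delta)=\int_{V<\delta}dv\,(\delta-V)^{\kappa-1}H(V-\delta,v).\tag{7}
$$

In each model we must therefore control $H$, show that the rest of the cube contributes a regular function, and bound $\mu_k$ from below.

Consider the wire first. Its transfer matrices

$$
\mathcal M(W)=\begin{pmatrix}E-A-W&-1\\1&0\end{pmatrix}=\begin{pmatrix}1&-W\\0&1\end{pmatrix}\mathcal M(0)
$$

lie in the current-conserving group $G$, which is $Sp(2N,\mathbb R)$ for $\beta=1$ and $SU(N,N)$ for $\beta=2$. Let $K$ be the maximal compact subgroup that does not mix left and right movers. It contains $\mathcal M(0)$.

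We use the following standard facts [6,7]. In the flux-normalized basis an element of $G$ has singular values $e^{\pm x_i}$, and $T_i=1/\cosh^2x_i$. The $x_i$ are radial coordinates on the symmetric space $G/K$, whose origin we call $o$. With $\lambda_i=\sinh^2x_i$, the radial volume element is proportional to

$$
J(\lambda)\,d\lambda=J(T)\prod_iT_i^{-\beta(N-1)-2}\,dT.\tag{8}
$$

The function $D=\prod_ie^{x_i}$ is the norm of the $N$th exterior power, so it is submultiplicative. Moreover $D\ge\prod_iT_i^{-1/2}$. Each minor of $\mathcal M(W)$ is affine in each entry of $W$, so $D(\mathcal M(W))\le C\prod_i(1+|W_{ii}|)$.

**Lemma 1.** *(i) For some $\ell$, the map $\Phi(W_1,\dots,W_\ell)=\mathcal M(W_\ell)\cdots\mathcal M(W_1)$ into $G$ is a submersion at some point.*

*(ii) Suppose $p$ is bounded below on compact sets. For each $R$ and all large $L$, the law of $[\mathcal M(W_L)\cdots\mathcal M(W_2)]^{-1}o$ dominates a positive multiple of the volume on the ball $B(o,R)$.*

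*Proof.* The algebraic step is a version of the argument of Goldsheid and Margulis [8]. Let $e_{ij}$ be the matrix units, and put

$$
Y_i=\begin{pmatrix}0&e_{ii}\\0&0\end{pmatrix},\qquad Z_i=\begin{pmatrix}0&0\\e_{ii}&0\end{pmatrix}.
$$

Let $\mathfrak h$ be the real span of all $hY_ih^{-1}$, where $h$ runs over finite products of transfer matrices. This space is invariant under conjugation by the group these matrices generate. That group contains $\exp(t\,hY_ih^{-1})$, so $\mathfrak h$ is a Lie algebra.

It contains $Z_i=-\mathcal M(0)^{-1}Y_i\mathcal M(0)$, and hence $[Y_i,Z_i]=\mathrm{diag}(e_{ii},-e_{ii})$. These elements span a maximal split Cartan subspace. Therefore $\mathfrak h$ contains the root components of each of its elements.

The upper right block of $\mathcal M(0)[Y_i,Z_i]\mathcal M(0)^{-1}$ is $(E-A)e_{ii}+e_{ii}(E-A)$. Taking root components and bracketing with $Z_j$ shows that $\mathrm{diag}(a\,e_{ij},-\bar a\,e_{ji})\in\mathfrak h$ for $i\neq j$ and $a=A_{ij}$. Brackets along a self-avoiding path multiply these coefficients. By connectedness, every pair $i\ne j$ obtains some $a\ne0$.

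For $\beta=2$, the two arcs of the special cycle give one pair two coefficients that are independent over $\mathbb R$. Further brackets spread this to all pairs. Brackets with the $Y_i$ and $Z_i$ give the remaining root spaces. Hence $\mathfrak h$ is the whole Lie algebra of $G$.

Now choose a length and a point at which $(d\Phi)\Phi^{-1}$ has maximal rank. Call its image $I$ and the value of the product $h$. Appending on the right another word, with image $I'$, gives the image $I+hI'h^{-1}$. By maximality, $hI'h^{-1}\subset I$ for every such word. The spaces $I'$ together span $\mathfrak h$, which proves (i).

The closure of the set of products contains $\mathcal M(0)^{-1}$, because $K$ is compact. It then contains $\mathcal M(W)\mathcal M(0)^{-1}$, whose inverse is obtained by $W\to-W$. So the closure is a group. It has interior points by (i), and thus equals $G$.

Let $O$ be an open set of values taken by $\Phi$ at submersive points. Any $h\in G$ lies in $Oh'$ for some product $h'$, so $h$ is itself such a value for some length. Additional clean layers multiply $h$ on the left by elements of $K$, which leaves $h^{-1}o$ fixed. Covering the closed ball by finitely many neighborhoods proves (ii). ∎

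For a given $m$, let $F^*(T)$ be the supremum of $|T'^{\gamma}\partial^\gamma F(T')|$ over multi-indices $|\gamma|\le m$ and over $T'\in(0,1]^N$ with $T_i/2\le T_i'\le2T_i$.

**Lemma 2.** *Let $0<a<a'$ and $\langle|W|^{a'}\rangle<\infty$. For all large $L$, the eigenvalues have a density $JF$ with $F\in C^m((0,1]^N)$ and*

$$
\int J\,F^*\prod_iT_i^{-a/2}\,dT<\infty.\tag{9}
$$

*Proof.* Smoothing by repeated convolution is a familiar principle; see [9] for an algebraic version. Here we need estimates that remain uniform as $T_i\to0$.

Let $\mathbf W$ denote the potentials in a block of $\ell$ layers. Let $Q(\mathbf W)$ be a non-zero maximal minor of $\Phi^{-1}d\Phi$, multiplied by linear factors that vanish when an entry of $\mathbf W$ is a jump point of $p$. This is a polynomial. Put $\chi_0=0$ and, for $q\ge1$,

$$
\chi_q=\chi(4^{-q}|\mathbf W|^2)\,[1-\chi(4^qQ^2)].
$$

Since $p$ is bounded, induction on the number of variables gives $\mathrm{Prob}(|Q|\le t)\le Ct^c$. Together with the moment assumption and Hölder's inequality, this yields

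$$
\langle(1-\chi_q)D(\Phi)^a\rangle\le C\,2^{-cq}.\tag{10}
$$

Where $Q\neq0$, each left-invariant vector field on $G$ lifts through $\Phi$ to a vector field whose coefficients are polynomials divided by $Q$. On the support of $\chi_q$ we have $|\mathbf W|\le2^{q+1}$ and $|Q|\ge2^{-q}$. Let $\Omega$ be the Casimir operator. Integration by parts in $\mathbf W$ gives, for smooth $\varphi$ on $G$,

$$
\big\langle(\chi_{q+1}-\chi_q)\,(\Omega^i\varphi)(\Phi)\big\rangle=\int h_{q,i}\,\varphi(\Phi)\,d\mathbf W,\qquad \int|h_{q,i}|\,D(\Phi)^a\,d\mathbf W\le C_i2^{C_iq}.\tag{11}
$$

Cut the wire into $s$ blocks and a remainder of fewer than $\ell$ layers. With superscripts labeling the blocks, telescoping gives, almost surely,

$$
1=\sum_{q\ge0}\sum_{j=1}^s\ \prod_{j'<j}\big(1-\chi^{(j')}_{q+1}\big)\ \big(\chi^{(j)}_{q+1}-\chi^{(j)}_q\big)\prod_{j'>j}\big(1-\chi_q^{(j')}\big).
$$

In the term $(q,j)$, write the total transfer matrix as $B_1\Phi B_2$, where $\Phi$ belongs to block $j$. The operator $\Omega$ commutes with both left and right translations. We may therefore apply (11) to $\varphi(B_1\,\cdot\,B_2)$, with no loss however large $B_1$ and $B_2$ are. We apply (10) to the other blocks.

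On functions on $G/K$, the operator $\Omega$ acts as the Laplacian $\nabla^2$. Let $f$ be the $K$-averaged law of the point $\mathcal M(W_L)\cdots\mathcal M(W_1)\,o$. Submultiplicativity of $D$ gives

$$
\int D^a\,|\nabla^{2i}f|\le C\sum_q2^{C_iq-c(s-1)q}.
$$

Here the constants in the exponent do not depend on $s$. For any prescribed $i_0$ and large $s$, the distributions $\nabla^{2i}f$ with $i\le i_0$ are therefore measures that integrate $D^a$.

Choose $i_0$ large. Interior elliptic estimates bound the $C^{2m}$ norm of $f$ on a ball of fixed radius by the masses of these measures on a larger ball. The estimates are uniform because $G/K$ is homogeneous, and $D$ varies by a bounded factor on such balls. Hence, for any fixed $R$,

$$
\int D(z)^a\,\|f\|_{C^{2m}(B(z,R))}\,d\mathrm{vol}(z)<\infty .
$$

The radial function $f(x)$ is even in each $x_i$, and $T_i\partial_{T_i}=-\frac12\coth x_i\,\partial_{x_i}$. So $m$ such derivatives are controlled by $2m$ derivatives in $x$, including at $x_i=0$. Changing $T_i$ by a factor at most $2$ changes $x_i$ by less than $1$. Eq. (8) now gives (9). ∎

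*Proof of Theorem 1.* Use Lemma 2 with $m'=m+2$ derivatives. Put

$$
\mathcal V=\sum_iT_i(1-T_i)\partial_{T_i},\qquad \mathcal N=\mathcal Vg=\sum_iT_i(1-T_i).
$$

The flow of $\mathcal V$ is complete on the open cube. Also $\mathcal VJ=\beta J\sum_{i<j}(1-T_i-T_j)$ and $|\mathcal V^j\mathcal N|\le C_j\mathcal N$. Let $\zeta$ be smooth on the closed cube. Using $e^{i\tau g}=(i\tau\mathcal N)^{-1}\mathcal Ve^{i\tau g}$ and integrating by parts $m'$ times,

$$
\Big|\int\zeta JFe^{i\tau g}\,dT\Big|\le C|\tau|^{-m'}\int_{\mathrm{supp}\,\zeta}JF^*\mathcal N^{-m'}\,dT.\tag{12}
$$

Whenever the last integral is finite, the part of the law weighted by $\zeta$ contributes a $C^m$ function to $P$.

For (a), take $\zeta$ to be a function of $g$ that vanishes near $N$. On its support the smallest eigenvalue stays away from $1$, so $\mathcal N\ge c\prod_iT_i$. Eq. (9) with $a=2m'$ proves (a).

For (b), choose $0<a<\alpha$ with $(\alpha-a)N/2\le\varepsilon$. The function $\mathcal N$ vanishes only at corners. Thus (12) shows that $P$ is $C^m$ off the integers, and that near $k$ it differs from (6) by a $C^m$ function.

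Let $H^*(v)$ be the supremum of $|\partial_U^jH(U,v)|$ over $j\le m'$ and $0\le U\le3b$. By (5), $H^*(v)\le CJ(v)F^*(1-u,v)$ for every $u\in[0,b]^k$. Integrating over $u$ and using (9) shows that $H^*(v)\prod_jv_j^{-a/2}$ is integrable on $V<2b$. In particular,

$$
\int_{V\le\delta}H^*(v)\,dv\le C\delta^{a(N-k)/2}.
$$

Continue $H$ to $U<0$ by its Taylor polynomial of degree $m'$. Then $P_k\in C^m$, and (7) gives

$$
S_k(\delta)=\int_{[0,\delta)}(\delta-V)^{\kappa-1}\mu_k(dV)+O(\delta^{\nu_k+1-\varepsilon}).\tag{13}
$$

The upper bound in (3) follows. For the lower bound it suffices to prove

$$
\mu_k([0,\delta])\ge c\,\delta^{\alpha(N-k)/2}.\tag{14}
$$

In the first layer, require $|W_{ii}|\ge\Lambda\delta^{-1/2}$ at $N-k$ given sites and $|W_{ii}|\le1$ at the others. For fixed $\Lambda$ this event has probability at least $c\delta^{\alpha(N-k)/2}$. On it, $\mathcal M(W_1)$ is a large matrix of rank $N-k$ plus a bounded matrix. Hence the point $z_1=\mathcal M(W_1)o$ has $k$ radial coordinates below a constant $C_0$, and its others exceed $\ln(\Lambda\delta^{-1/2})-C_0$. The constant $C_0$ is independent of $\Lambda$ and $L$.

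The eigenvalues of the wire are determined by the position of $z_1$ relative to the independent point $z_2$ of Lemma 1(ii). Suppose $z_2$ is distributed according to the volume on $B(o,R)$. The resulting radial law then has density

$$
f_R(x)=\sigma\big(B(e^xo,R)\big)
$$

with respect to volume, where $\sigma$ is the uniform probability on the orbit $Kz_1$.

The function $f_1$ has total mass $\mathrm{vol}\,B(o,1)$. It is supported within distance $1$ of the radial coordinates of $z_1$. For $\Lambda$ large, the $N-k$ large coordinates $x''$ therefore give $V\le\delta$ throughout this support. With $R=1+\sqrt N(C_0+2)$, the triangle inequality gives

$$
f_R(x',x'')\ge f_1(x^\circ,x'')\qquad\text{for all }x'\in[0,1]^k,\ x^\circ\in[0,C_0+1]^k .
$$

On these ranges (8) is comparable to $J(u)\,du$ times a fixed measure in $x''$. Thus $f_R$ gives the set $\{U\le t,\ V\le\delta\}$ a mass at least $ct^\kappa$ for small $t$. By Lemma 1(ii),

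$$
\mathrm{Prob}(U\le t,\ V\le\delta)\ge c\,t^\kappa\delta^{\alpha(N-k)/2}.
$$

Letting $t\to0$ proves (14). Used at $\delta/2$ in (13), it completes the proof of (3). ∎

For the grain, finite smoothness can be replaced by analyticity. We restrict to the event that $M'\geq1$ has a given value of positive probability, and put $n=\min(N,M')$. The finitely many contributions are added at the end. They cannot cancel, because the sign in (1) depends only on $k$ and $\beta$.

**Lemma 3.** *The non-zero eigenvalues have a density $JF$ with the following properties. For each $t\in(0,1]^n$, $F$ extends holomorphically to the polydisc $|T_i-t_i|<t_i/32$, where $|F(T)|\le CF(t)$ with $C$ independent of $t$. Moreover,*

$$
F(t)\ge c\prod_it_i^{e-1},\qquad e=\tfrac12\beta(|N-M'|+1).
$$

*Proof.* First fix $\rho$. By invariance of the circular ensemble we may take it diagonal. Let $\Gamma_1,\dots,\Gamma_{M'}$ be the non-zero eigenvalues of $1-\rho^\dagger\rho$. We use three known facts.

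1. Closing the other $M-M'$ channels leaves a circular ensemble of size $N+M'$. After a Cayley transform, this is the submatrix property of the Lorentzian ensemble [10].
2. Replace the environment by a barrier with reflection matrix $\hat\rho=\mathrm{diag}\sqrt{1-\Gamma_j}$, which does not change $r$. Relative to the circular ensemble, the total scattering matrix then has density $\prod_j\Gamma_j^{s}\,|\det(1+\hat\rho r')|^{-2s}$. Here $r'$ is its $M'\times M'$ reflection block and $s=[\beta(N+M')+2-\beta]/2$ [10].
3. In the circular ensemble the $T_i$ have density proportional to $J\prod_iT_i^{e-1}$. Also $r'=\mathcal Uy\,\mathcal U'$, where $y=\mathrm{diag}(\sqrt{1-T_1},\dots,\sqrt{1-T_n},1,\dots,1)$. The unitary factors are Haar distributed, subject to the symmetry, and independent of $T$ [6].

For $\beta=4$, "det" means the square root of the determinant of the complex representation. With $B=-\mathcal U'\hat\rho\,\mathcal U$ we obtain

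$$
F_\rho(T)=c\prod_iT_i^{e-1}\prod_j\Gamma_j^s\ \phi(y),\qquad 
\phi(y)=\big\langle\det(1-By)^{-s}\det(1-B^\dagger y)^{-s}\big\rangle .
$$

Since $\|B\|<1$, the function $\phi$ is holomorphic for $|y_i|<1$, $i\le n$. It is even in each of these variables, because a sign can be absorbed in the unitary factors. So it is holomorphic in $T$ for $|1-T_i|<1$.

Let $y_0$ correspond to $t$, and put $\hat t=1-y_0^2$. If $|T_i-t_i|<t_i/32$, the root with $\mathrm{Re}\,y_i\ge0$ satisfies $|y_i-y_{0i}|\le t_i/4$. To see this, use $|y_i-y_{0i}|^2\le|T_i-t_i|$ when $t_i\ge1/2$, and $|y_i-y_{0i}|\le|T_i-t_i|/y_{0i}$ otherwise. Thus $y=y_0+\hat t^{1/2}\mathcal E\,\hat t^{1/2}$ with $\|\mathcal E\|\le1/4$, and

$$
\det(1-By)=\det(1-By_0)\det(1-\mathcal EX),\qquad X=\hat t^{1/2}(1-By_0)^{-1}B\,\hat t^{1/2}.
$$

The matrix $X-y_0$ is the reflection matrix of a lossless barrier terminated by the contraction $B$, so it is a contraction. Hence $\|\mathcal EX\|\le1/2$. The same holds with $B^\dagger$ in place of $B$. Therefore $|\phi(y)|\le C\phi(y_0)$, *uniformly in $\rho$*.

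This bound and the normalization of $JF_\rho$ also bound $F_\rho(t)$ uniformly in $\rho$, for each $t$. Averaging over $\rho$ thus preserves both holomorphy and the estimate.

Finally, the law of $B$ is invariant under multiplication by a phase, so $\langle\ln|\det(1-By_0)|\rangle=0$. Jensen's inequality gives $\phi(y_0)\ge1$, which proves the lower bound. ∎

*Proof of Theorem 2.* We deform the integration contour, in the manner of complex scaling [11]. Let

$$
\mathcal G(z)=\int\frac{JF\,dT}{g-z},\qquad \mathrm{Im}\,z<0,
$$

so that $P(g)=-\pi^{-1}\mathrm{Im}\,\mathcal G(g-i0)$. Substitute

$$
T_i=t_i+\theta\,w(t_i),\qquad w(t)=\max\{0,\min(t-b,\,1-t)\}.
$$

For real $|\theta|<1/32$ this is a change of variables on $[0,1]$. Each factor $|T_i-T_j|^\beta$ becomes $|t_i-t_j|^\beta(1+\theta q_{ij})^\beta$, with $|q_{ij}|\le1$. By Lemma 3, for $\mathrm{Im}\,z<-n$ the transformed integral is holomorphic in the disc $|\theta|<1/32$, with numerator bounded by $CJ(t)F(t)$. It is therefore independent of $\theta$. Set $\theta=i/40$ and continue in $z$ to the whole lower half plane.

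Now $\mathrm{Im}\sum_iT_i\ge0$, with equality only if every $t_i$ lies in $[0,b]\cup\{1\}$. So $\mathcal G$ continues analytically through every real point outside the intervals $[j,j+nb]$, $j\in\mathbb Z$. Since $b$ can be arbitrarily small, $P$ is analytic off the integers.

At $z=k$ the denominator vanishes only at the corners with $g=k$, because $nb<1$. Up to a function analytic near $k$, we may thus restrict the integral to the corner regions $V<b$, $\sum_{i\le k}(1-t_i)<3b$. There the $v_j$ are undeformed and $u_i=(1-\theta)(1-t_i)$. Their contribution is

$$
\int_{V<b}dv\int_0^{3b(1-\theta)}\frac{U^{\kappa-1}H(U,v)\,dU}{k+V-U-z}.
$$

By Lemma 3 and (5), $H$ is holomorphic in $|U|<1/32$, with $|H(U,v)|\le CH(0,v)$. The lemma also gives $F(1,v)\le CF(1-u,v)$ for small real $u$, so $H(0,v)$ is integrable.

Move the $U$ contour to $[0,3b]$, followed by the segment from $3b$ to $3b(1-\theta)$. No pole is crossed when $\mathrm{Im}\,z<0$. On the second segment $\mathrm{Re}\,U-V\ge2b$, so that part is analytic near $z=k$. Consequently $P$ differs by an analytic function from (6), with the cutoff replaced by the indicator of $V<b$.

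This proves (1) and (7) with $P_k$ analytic. Cauchy's estimate gives $H(U,v)=[1+O(U)]H(0,v)$, which is the equality in (4).

The lower bound in Lemma 3 gives $H(0,v)\ge cJ(v)\prod_jv_j^{e-1}$. By homogeneity, $\mu_k([0,\delta])\ge c\delta^{\lambda}$, where

$$
\lambda=(n-k)e+\tfrac12\beta(n-k)(n-k-1)=\tfrac12\beta(N-k)(M'-k).
$$

Since $M'\le M$, the inequality in (4) follows.

For the last assertion, note that contractions form a compact set. Any sequence of laws of $\rho$ therefore has a convergent subsequence. In terms of the blocks of the grain's scattering matrix $\mathcal S$,

$$
r=\mathcal S_{11}+\mathcal S_{12}\,\rho\,(1-\mathcal S_{22}\rho)^{-1}\mathcal S_{21}.
$$

For each fixed $\rho$ the inverse exists almost surely, because the overall phase of $\mathcal S$ is uniform. So $g$ is almost surely continuous in $\rho$. The limiting conductance law is then that of a grain attached to the limiting $\rho$, to which the theorem applies. ∎

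As a check, take $\rho=0$ and $N=M=\beta=2$. The eigenvalue density is $6(T_1-T_2)^2$, and (7) gives $S_1=12\delta+4\delta^3$. This agrees with the known result $P=2g^3$ for $g<1$ and $P=2(2-g)^3$ for $g>1$ [5]. It also shows that the exponent in (4) cannot be lowered in general.

Earlier exact work relies on explicit eigenvalue densities, for ideal cavities [4,5] or for a cavity with a fixed non-ideal lead [12]. Theorem 2 allows any random environment and holds in the infinite volume limit. Power-law disorder has been studied for single-channel chains [13], where $g=1$ is the edge of the support. In Theorem 1 it is an interior point, and neither isotropy nor weak disorder is assumed. Recent rigorous work on the DMPK ensemble [14] concerns local eigenvalue statistics and the mean and variance of $g$.

The presence of singularities in finite samples has been questioned, and the feature at $g=1$ has been attributed to the definition of the conductance [15]. For the Landauer conductance used here, the singularities are exact at finite size. As argued in [3], they need no phase transition. By (7) they arise from the constraint $T_i\le1$, and their strength is set by the probability that all remaining channels are nearly closed.

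In summary, the Anderson wire with power-law disorder is singular at every integer $1\le k\le N$, with the order given by (3), while box or Gaussian disorder produces no kink in a long wire. With a chaotic contact, the singularity at $g=1$ exists in every dimension and every phase in which $g$ does not vanish identically.

Two questions remain open. Theorem 1(a) does not decide whether light-tailed disorder leaves an essential singularity at the integers. Also, $L_0$ depends on the cross section, and Theorem 2 keeps the contact fixed. Neither result therefore covers a critical cube whose ideal leads grow with its size.
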